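\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\HH{{\mathbb H}}
\newcommand\RR{{\mathbb R}}
\newcommand\TT{{\mathbb T}}
\newcommand\D{{\mathcal D}}
\newcommand\re{\mathop{\rm Re}\nolimits}
\newcommand\im{\mathop{\rm Im}\nolimits}
\newcommand\dist{\mathop{\rm dist}\nolimits}
\renewcommand\phi{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Compactness and Schatten classes for\\ semigroups of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the immediately and the eventually compact semigroups of
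composition operators on the Hardy and Dirichlet spaces of the disc, in terms of
the generator $Af=Gf'$ and without assuming analyticity. The criteria decide
compactness at each individual time. We also characterize the immediately and the
eventually trace-class semigroups on both spaces. More precisely, for every
$0<p<\infty$ we compute the time at which the semigroup enters the Schatten class
$S_p$ from the Euclidean geometry of its Koenigs domain. Examples show that
properties which coincide for analytic semigroups are distinct in general.
\end{abstract}

\section{Introduction}

Let $(\phi_t)_{t\ge0}$ be a semiflow on the unit disc $\DD$, that is, a continuous
one-parameter semigroup of analytic self-maps of $\DD$. Berkson and Porta \cite{BP}
showed that it is the flow of an analytic vector field $G$, so that
$\partial_t\phi_t=G\circ\phi_t$. The operators $C_{\phi_t}f=f\circ\phi_t$ form a
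$C_0$-semigroup with generator $Af=Gf'$, both on the Hardy space $H^2$ and on the
Dirichlet space $\D$ (see \cite{BP,sis1,siskakis}). Siskakis
\cite[Sec.~8]{siskakis} asked how the behaviour of such semigroups depends on the
Koenigs function of the semiflow. We consider this question for compactness and for
the Schatten classes $S_p$.

Avicou, Chalendar and Partington \cite[Thm.~3.13]{ACP} proved that an
\emph{analytic} semigroup of this kind on $H^2$ is immediately compact, or
equivalently eventually compact, precisely when
\begin{equation}\label{eq:N}
\angle\lim_{z\to\xi}\left|\frac{G(z)}{z-\xi}\right|=\infty
\qquad\hbox{for every }\xi\in\TT
\end{equation}
(on the sense of the limit, see Remark~\ref{rem:limit}). For other semigroups they
gave sufficient conditions for compactness and for the trace class. Further
sufficient conditions appear in \cite{CP17}; see also the survey \cite{CP22}. For a
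single univalent symbol, Shapiro, Smith and Stegenga \cite{SSS} related the
compactness of its powers to the shape of the Koenigs domain, under an additional
geometric hypothesis. Here we give conditions that are necessary and sufficient,
for all semiflows and on both spaces.

Section~\ref{sec:2} sets up the model. Condition \eqref{eq:N} is always necessary,
and it allows us to write $G(z)=-z/q(z)$, where $\re q$ is the Poisson integral of
a measure $\mu$ without atoms. In logarithmic coordinates the Koenigs domain is
$\{x+iy:x<\rho(y)\}$, and $\rho$ is given by the logarithmic potential of $\mu$.

In Section~\ref{sec:3} we decide, for each $t$, whether $C_{\phi_t}$ is compact
(Theorems~\ref{thm:hardy} and~\ref{thm:dir}). Under \eqref{eq:N}, the semigroup is
immediately compact on $H^2$ exactly when $\mu$ has full support. It is immediately
compact on $\D$ exactly when, in addition,
\begin{equation}\label{eq:energy}
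\lim_{|J|\to0}\ \frac1{\mu(J)}\int_J\int_\TT
\log^+\frac{|J|}{|\xi-z|}\,d\mu(\xi)\,d\mu(z)=0,
\end{equation}
where $J$ runs over the arcs of $\TT$. The Hardy space part is close to earlier
work. Bracci and Gumenyuk \cite{BG} described the contact points of semiflows, and
Bracci, Contreras and D\'\i az-Madrigal \cite{BCD} recently related $\mu$ and its
potential to boundary fixed points and contact arcs. The criterion for immediate
compactness on $H^2$ could be assembled from their results and \cite{MS}. The main
new results are those on $\D$ and on Schatten classes.

Section~\ref{sec:4} treats the Schatten classes. Starting from the general theorems
of Luecking \cite{Lue} and Luecking--Zhu \cite{LZ}, we express the critical time
$\inf\{t:C_{\phi_t}\in S_p\}$ in terms of $\rho$, for every $p$ and on both spaces
(Theorems~\ref{thm:dirSp} and~\ref{thm:hardySp}). This characterizes the immediately
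and the eventually trace-class semigroups. On $H^2$, our criterion at the critical
time itself involves a Green function, and Example~\ref{ex:crit} shows that the
Euclidean criterion does not extend to that one time. We end with analytic
semigroups and with examples. One of these shows that the local connectedness
assumed in \cite[Thm.~3.10]{ACP} cannot be dropped.

\section{The generator and the semiflow model}\label{sec:2}

We write $dm$ for area measure, $d\lambda=(1-|z|^2)^{-2}dm$, and $|E|$ for the
length or area of a set $E$. The Dirichlet norm is given by
$\|f\|^2=|f(0)|^2+\frac1\pi\int_\DD|f'|^2dm$. The letters $c,C$ denote positive
constants, and $a\asymp b$ means $ca\le b\le Ca$.

\subsection{General properties of semiflows}

A semigroup is \emph{immediately} compact if $C_{\phi_t}$ is compact for all $t>0$,
and \emph{eventually} compact if this holds for some $t>0$, and hence for all larger
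$t$. The same terms are used for $S_p$. Since $C_{\phi_t}\in S_p$ implies
$C_{\phi_{nt}}\in S_{p/n}$, immediate and eventual membership in $S_p$ do not depend
on $p\in(0,\infty)$.

Automorphisms induce invertible operators, so we assume throughout that $\phi_t$ is
not an automorphism for $t>0$. Each $\phi_t$ is univalent, and by \cite{BP} we have
$G(z)=(\tau-z)(1-\overline\tau z)F(z)$, where $\re F\ge0$ and
$\tau\in\overline\DD$ is the Denjoy--Wolff point. If $\tau\in\DD$, we conjugate by
an automorphism so that $\tau=0$. This affects neither \eqref{eq:N} nor the operator
properties under study. Then
\begin{equation}\label{eq:q}
G(z)=-\frac z{q(z)},\qquad
q(z)=i\beta+\frac1{2\pi}\int_\TT\frac{\xi+z}{\xi-z}\,d\mu(\xi),
\end{equation}
where $\beta\in\RR$ and $\mu$ is a positive measure of total mass $L\in(0,\infty)$.

\begin{lem}\label{lem:N}
{\rm(i)} Condition \eqref{eq:N} holds if and only if $\tau\in\DD$ and $\mu$ has no
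atoms.\\
{\rm(ii)} If $C_{\phi_t}$ is compact on $H^2$ or on $\D$, then $\phi_t$ has no finite
angular derivative, and \eqref{eq:N} holds.
\end{lem}

\begin{proof}
If $\tau\in\TT$, then $|G(r\tau)|=(1-r)^2|F(r\tau)|\le C(1-r)$, so \eqref{eq:N}
fails. If $\tau=0$, dominated convergence in \eqref{eq:q} gives
$\angle\lim_{z\to\xi}(z-\xi)/G(z)=\mu(\{\xi\})/\pi$. This proves (i).

The normalized reproducing kernels $k_z/\|k_z\|$ tend weakly to $0$ as $|z|\to1$, and
$C_{\phi_t}^*k_z=k_{\phi_t(z)}$. So compactness gives
$\|k_{\phi_t(z)}\|/\|k_z\|\to0$. Since $\|k_z\|^2$ equals $(1-|z|^2)^{-1}$ or
$1-\log(1-|z|^2)$, there is no finite angular derivative. In particular
$\tau\in\DD$. At an atom $\xi$ of $\mu$ the function $G(z)/(z-\xi)$ has a finite
angular limit, and by \cite[Thm.~1]{CDP} such a point is a fixed point of $\phi_t$
with finite angular derivative. So $\mu$ has no atoms.
\end{proof}

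\subsection{The model in logarithmic coordinates}\label{sec:model}

Assume \eqref{eq:N}. On the half-plane $\HH=\{\zeta=\sigma+i\theta:\sigma<0\}$ put
\begin{equation}\label{eq:H}
H(\zeta)=q(0)\zeta-\frac1\pi\int_\TT\log(1-\overline\xi e^\zeta)\,d\mu(\xi),
\qquad P(\zeta)=\frac1{q(e^\zeta)}.
\end{equation}
Then $H'=1/P$ has positive real part, so $H$ is univalent. Moreover
$H(\zeta+2\pi i)=H(\zeta)-2\pi\beta+iL$. The semiflow lifts to maps
$\Phi_t:\HH\to\HH$ with $\phi_t(e^\zeta)=e^{\Phi_t(\zeta)}$, and
\begin{equation}\label{eq:flow}
\partial_t\Phi_t=-P\circ\Phi_t,\qquad H\circ\Phi_t=H-t,\qquad
\Phi_t'=(P\circ\Phi_t)/P.
\end{equation}
The usual Koenigs function is given by $h(e^\zeta)=\exp(H(\zeta)/q(0))$.

For fixed $\sigma$, the map $\theta\mapsto\im H(\sigma+i\theta)$ is an increasing
bijection of $\RR$. Hence every horizontal line meets $\Omega:=H(\HH)$. As
$\Omega-t\subset\Omega$ for $t\ge0$, we have
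\[
\Omega=\{x+iy:x<\rho(y)\},
\]
where $\rho:\RR\to(-\infty,+\infty]$ is lower semicontinuous and
$\rho(y+L)=\rho(y)-2\pi\beta$. We put $g=-\re H^{-1}$ on $\Omega$ and $g=0$
elsewhere, and we identify $x+iy$ with $(x,y)$.

\begin{lem}\label{lem:model}
{\rm(i)} The function $g$ is continuous and subharmonic on $\CC$, and $g(\cdot,y)$
is a decreasing bijection from $(-\infty,\rho(y))$ onto $(0,\infty)$.\\
{\rm(ii)} The function $\im H$ extends continuously to $\overline\HH$, and
$V(\theta):=\im H(i\theta)$ is a distribution function of $\mu$.\\
{\rm(iii)} We have $\rho(y)=\min\{U(\theta):V(\theta)=y\}$, where
\[
U(\theta)=-\beta\theta+\frac1\pi\int_\TT\log\frac1{|\xi-e^{i\theta}|}\,d\mu(\xi).
\]
In particular, $\rho$ is not identically $+\infty$ on any interval.
\end{lem}

\begin{proof}
(i) By \eqref{eq:H}, $H(\zeta)\to\infty$ as $\zeta\to\infty$ in $\HH$. So $g$ tends
to $0$ at each point of $\partial\Omega$. Being non-negative, and harmonic where it
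is positive, $g$ is subharmonic. In $\Omega$ we have
$\partial_xg=-\re P\circ H^{-1}<0$, and $g$ takes every positive value on each
horizontal line.

(ii) Continuity follows from \eqref{eq:H} by bounded convergence, since $\mu$ has no
atoms. Also $\partial_\theta\im H=\re q(e^{\sigma+i\theta})$, and this tends weak$^*$
to $\mu$ as $\sigma\to0$.

(iii) As $\sigma\uparrow0$, $\re H(\sigma+i\theta)$ increases to $U(\theta)$. If
$V(\theta)=y$ and $U(\theta)<\infty$, then $U(\theta)+iy\in\partial\Omega$, so
$U(\theta)\ge\rho(y)$. Conversely, let $x_n\uparrow\rho(y)$ and write
$H^{-1}(x_n+iy)=\sigma_n+i\theta_n$. Then $\sigma_n\to0$ and $(\theta_n)$ is bounded,
so we may suppose that $\theta_n\to\theta$, with $V(\theta)=y$. For fixed $\sigma<0$,
\[
\re H(\sigma+i\theta)=\lim\re H(\sigma+i\theta_n)\le\lim x_n=\rho(y).
\]
Thus $U(\theta)\le\rho(y)$. The last assertion holds because $U$ is locally
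integrable and $V$ is continuous.
\end{proof}

Let $\Omega_0=\Omega\cap\{0\le y<L\}$, $x^*=\min_{[0,L]}\rho$ and
$\Delta(w)=\dist(w,\partial\Omega)$. The map $\Pi=\exp\circ H^{-1}$ is a bijection
from $\Omega_0$ onto $\DD\setminus\{0\}$. It satisfies $\log(1/|\Pi|)=g$, and
$\Pi(w)\in\phi_t(\DD)$ if and only if $w+t\in\Omega$.

\begin{lem}\label{lem:measure}
Fix $x_0<x^*$. The set $\Omega_0\cap\{x<x_0\}$ has finite measure for
$\Delta^{-2}dm$, and its image under $\Pi$ is relatively compact in $\DD$. On the
rest of $\Omega_0$, the map $\Pi$ carries $\Delta^{-2}dm$ to a measure comparable to
$\lambda$.
\end{lem}

\begin{proof}
By Koebe's theorem, $H^{-1}$ carries $\Delta^{-2}dm$ to a measure comparable to
$\sigma^{-2}d\sigma\,d\theta$. By Lemma~\ref{lem:model}(i), $g=-\sigma$ is bounded
away from $0$ on the first set and bounded above on the second.
\end{proof}

\section{Compactness of semigroups}\label{sec:3}

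\subsection{The Hardy space}

We shall use the following theorem of MacCluer and Shapiro \cite{MS}.

\begin{thm}\label{thm:MS}
If $\phi:\DD\to\DD$ is analytic and univalent, then $C_\phi$ is compact on $H^2$ if
and only if $\phi$ has a finite angular derivative at no point of $\TT$.
\end{thm}

\begin{defn}
As in \cite{BG}, a \emph{contact arc} is an open arc $J\subset\TT$ across which $G$
extends analytically, with $G\ne0$ and $\re(\overline zG(z))=0$ on $J$. The flow
crosses $J$ in time
\[
T(J)=\int_J\frac{|dz|}{|G(z)|}.
\]
We call $J$ \emph{regular} if $0<\inf_J|G|\le\sup_J|G|<\infty$.
\end{defn}

These notions are invariant under conjugation by automorphisms.

\begin{thm}\label{thm:hardy}
Let $t>0$. Then $C_{\phi_t}$ is compact on $H^2$ if and only if \eqref{eq:N} holds
and $T(J)<t$ for every regular contact arc $J$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:N} we may assume \eqref{eq:N}.

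Suppose that $J$ is regular and $T(J)\ge t$, and let $K=\sup_J|G|/\inf_J|G|$. For
each $s<t$ there is a point $\xi_s\in J$ whose trajectory stays in $J$ during
$[0,s]$. Then $\phi_s$ is analytic near $\xi_s$, and with $\xi_s'=\phi_s(\xi_s)$ we
have $|\phi_s'(\xi_s)|=|G(\xi'_s)/G(\xi_s)|\le K$. Julia's lemma gives
\[
\frac{|\xi_s'-\phi_s(z)|^2}{1-|\phi_s(z)|^2}\le K\,\frac{|\xi_s-z|^2}{1-|z|^2}
\qquad(z\in\DD).
\]
Let $s\to t$ along a sequence for which $\xi_s\to\xi$, and take $z=r\xi$. We get
$1-|\phi_t(r\xi)|\le2K(1-r)$. So $\phi_t$ has a finite angular derivative at $\xi$,
and $C_{\phi_t}$ is not compact.

Conversely, suppose that $C_{\phi_t}$ is not compact. By Theorem~\ref{thm:MS},
$\phi_t$ has a finite angular derivative at some point $e^{i\theta}$. So does
$\phi_s$ for $0\le s\le t$, because $|\phi_t(z)|\le|\phi_s(z)|\le|z|$. Let
$\zeta=\sigma+i\theta$ and $\sigma\uparrow0$. By the Julia--Carath\'eodory theorem,
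\[
\Phi_s(\zeta)\to i\theta_s,\qquad
\Phi_s'(\zeta)\to\alpha(s):=|\phi_s'(e^{i\theta})|\in[1,\alpha(t)],
\]
with $\theta_s$ real. The Schwarz--Pick inequality gives
$|\Phi_s'(\zeta)|\le\re\Phi_t(\zeta)/\sigma$, which is bounded as $\sigma\uparrow0$.
By \eqref{eq:flow},
\begin{equation}\label{eq:ident}
\Phi_s(\zeta)-\zeta=-P(\zeta)\int_0^s\Phi_u'(\zeta)\,du .
\end{equation}
Taking $s=t$, we see that $P(\zeta)\to-i\kappa$ for some real $\kappa$. It follows
that
\[
\theta_s=\theta+\kappa\int_0^s\alpha(u)\,du\qquad(0\le s\le t).
\]
If $\kappa=0$, then $\Phi_t(\zeta)-\zeta=O(\sigma)$, so $P(\zeta)=O(\sigma)$ by
\eqref{eq:ident}. This contradicts \eqref{eq:N}, so $\kappa\ne0$.

Since $\im H$ is constant along trajectories, Lemma~\ref{lem:model}(ii) gives
$V(\theta_s)=V(\theta)$. Hence $J=\{e^{i\theta_s}:0<s<t\}$ is an open arc with
$\mu(J)=0$. So $q$ extends analytically across $J$ and is imaginary there. Moreover
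\[
1/q(e^{i\theta_s})=\lim P(\Phi_s(\zeta))=\lim P(\zeta)\Phi_s'(\zeta)
=-i\kappa\alpha(s).
\]
Thus $J$ is a regular contact arc, and the substitution $s\mapsto\theta_s$ gives
$T(J)=t$.
\end{proof}

Call an open interval on which $V$ is constant a \emph{gap} of $\mu$.

\begin{cor}\label{cor:hardy}
Assume \eqref{eq:N}, and let $t_*$ be the supremum of $\sup_JU-\inf_JU$ over all
gaps $J$, with $t_*=0$ if there are none. Then $C_{\phi_t}$ is compact on $H^2$ for
$t>t_*$ and is not compact for $t<t_*$. In particular, the semigroup is eventually
compact if and only if $t_*<\infty$, and immediately compact if and only if $\mu$
has full support.
\end{cor}

\begin{proof}
Every contact arc is $\mu$-null. On a gap, $q$ is analytic and imaginary,
$|U'|=|q|=1/|G|$, and differentiation under the integral sign gives $U''>0$. So the
contact arcs correspond to the gaps on which $U'\ne0$, and $T$ is the oscillation of
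$U$ there. By strict convexity, $t_*=\sup T(J)$ over all contact arcs, and $t_*>0$
if there is a gap. Finally, each contact arc is an increasing union of regular ones.
\end{proof}

\subsection{The Dirichlet space}

Let $\phi$ be univalent with $\phi(0)=0$. On $\{f\in\D:f(0)=0\}$, differentiation
makes $C_\phi^*C_\phi$ unitarily equivalent to the Toeplitz operator on the Bergman
space whose symbol is the indicator function of $\phi(\DD)$. Luecking's criteria
(\cite{Lue}, \cite[Chap.~7]{Zhu}) therefore take the following form.

\begin{thm}\label{thm:Lue}
Let $\phi$ be as above. Let $(E_j)$ be disjoint Borel sets covering $\DD$ up to a
relatively compact set, with uniformly bounded hyperbolic diameters and with
$\inf\lambda(E_j)>0$. Put $b_j=\lambda(E_j\cap\phi(\DD))$. Then $C_\phi$ is compact
on $\D$ if and only if $b_j\to0$. For $0<p<\infty$, it lies in $S_p(\D)$ if and only
if $\sum b_j^{p/2}<\infty$.
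\end{thm}

(The criteria are usually stated for one such family. A hyperbolic disc of fixed
radius meets boundedly many $E_j$, so the choice does not matter.)

Assume \eqref{eq:N}. A \emph{dyadic interval} is a half-open interval obtained from
$I_0=[0,L)$ by repeated bisection. We write $\hat I$ for the parent of $I$, and $3I$
for the closed concentric interval of length $3|I|$. Put
\[
x_I=\min_{3I}\rho-|I|,\qquad
a_t(I)=\frac{|\{y\in I:\rho(y)>x_I+t\}|}{|I|}.
\]
The numbers $x_I$ are finite, $x_I-x_{\hat I}\ge|I|$, and $x_I\uparrow\rho(y)$ as
$I$ shrinks to $y$. Hence the rectangles $R_I=[x_{\hat I},x_I)\times I$, $I\ne I_0$,
partition $\Omega_0\cap\{x\ge x_{I_0}\}$. Cut each $R_I$ by vertical lines into
\emph{tiles} $Q$ whose widths lie in $[|I|,2|I|)$. For such a tile write $I_Q=I$ and
\[
b_t(Q)=|Q\cap(\Omega-t)|/|Q|.
\]

\begin{lem}\label{lem:tiles}
The operator $C_{\phi_t}$ is compact on $\D$ if and only if $b_t(Q)\to0$ as
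$|I_Q|\to0$. It lies in $S_p(\D)$ if and only if $\sum_Qb_t(Q)^{p/2}<\infty$.
Moreover,
\begin{gather}
a_t(I)\le b_t(Q)\le2a_t(\hat I)\quad\hbox{for }Q\subset R_I,\label{eq:ab}\\
x_I\le x_{\hat I}+t\quad\hbox{whenever }a_t(\hat I)<\tfrac12.\label{eq:step}
\end{gather}
\end{lem}

\begin{proof}
Let $w=x+iy\in R_I$. Then $\Delta(w)\ge|I|$ by the definition of $x_I$. If $\rho$
attains its minimum over $3\hat I$ at $y_0$, then $x+2|I|+iy_0\notin\Omega$, so
$\Delta(w)\le5|I|$. Thus the tiles have bounded hyperbolic diameter in $\Omega$, and
so do their images under $\Pi$ in $\DD$. By Lemma~\ref{lem:measure} these images
satisfy the hypotheses of Theorem~\ref{thm:Lue}, and
$\lambda(\Pi(Q)\cap\phi_t(\DD))\asymp b_t(Q)$. This gives both criteria.

The inequalities \eqref{eq:ab} hold because $x_{\hat I}\le x<x_I$ on $Q$. If
$a_t(\hat I)<\frac12$, then $I$ contains a point where $\rho\le x_{\hat I}+t$, which
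gives \eqref{eq:step}.
\end{proof}

\begin{thm}\label{thm:dir}
Let $t>0$. Then $C_{\phi_t}$ is compact on $\D$ if and only if \eqref{eq:N} holds
and $a_t(I)\to0$ as $|I|\to0$.
\end{thm}

\begin{proof}
Combine Lemmas~\ref{lem:N} and~\ref{lem:tiles}.
\end{proof}

This also characterizes eventual compactness on $\D$. For immediate compactness the
condition can be made much more explicit. Property 2 below is known as vanishing
lower oscillation \cite{Korey}, and we reach it by the stopping-time argument of
John and Nirenberg \cite{JN}.

\begin{thm}\label{thm:dirimm}
Assume \eqref{eq:N}. The following are equivalent:
\begin{enumerate}
\item The semigroup is immediately compact on $\D$.
\item $\frac1{|I|}\int_I\rho-\inf_I\rho\to0$ as $|I|\to0$, uniformly over all
intervals $I\subset\RR$.
\item The measure $\mu$ has full support and satisfies \eqref{eq:energy}.
\end{enumerate}
\end{thm}

\begin{proof}
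2.$\Rightarrow$1. For $|I|<t$, Chebyshev's inequality gives
\[
a_t(I)\le\frac3{t-|I|}\Big(\frac1{|3I|}\int_{3I}\rho-\min_{3I}\rho\Big).
\]
Now apply Theorem~\ref{thm:dir}.

1.$\Rightarrow$2. Fix $t>0$, and choose $\delta>0$ such that $a_t(I)\le\frac14$ for
all dyadic $I$ with $|I|\le\delta$. For such an $I$, let $I_j$ be the maximal dyadic
subintervals with $x_{I_j}>x_I+t$. Their union is $\{y\in I:\rho(y)>x_I+t\}$, so
$\sum|I_j|\le|I|/4$. By maximality and \eqref{eq:step}, $x_{I_j}\le x_I+2t$. Hence
$a_{s+2t}(I)\le\frac14\sup_ja_s(I_j)$ for $s>0$. By induction,
$a_{(2n+1)t}(I)\le4^{-n-1}$ for all $n\ge0$. Therefore
\begin{equation}\label{eq:JN}
\frac1{|I|}\int_I(\rho-x_I)=\int_0^\infty a_s(I)\,ds
\le t+2t\sum_{n\ge0}4^{-n-1}\le2t .
\end{equation}
The same holds for the translates of $I$ by multiples of $L$. Any sufficiently short
interval $I'$ meets and is covered by at most two such intervals $I$, with
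$|I'|\le|I|<2|I'|$. For these we have $I'\subset3I$, so $x_I\le\inf_{I'}\rho$. Thus
$\int_{I'}(\rho-\inf_{I'}\rho)\le8t|I'|$. As $t$ was arbitrary, 2.\ follows.

By Lemma~\ref{lem:N}(ii) and Theorem~\ref{thm:MS}, property 1.\ implies immediate
compactness on $H^2$, and hence full support. It remains to show that, for $\mu$ of
full support, 2.\ is equivalent to \eqref{eq:energy}. In this case $V$ is a
homeomorphism and $\rho=U\circ V^{-1}$. Identifying short arcs with intervals, 2.\
says that
\begin{equation}\label{eq:VLO}
\frac1{\mu(J)}\int_JU\,d\mu-\inf_JU\to0\qquad\hbox{as }r:=|J|\to0 .
\end{equation}
Write $\pi U(\theta)=-\pi\beta\theta+u(e^{i\theta})+v(e^{i\theta})$, where
\[
u(z)=\int_\TT\log^+\frac r{|\xi-z|}\,d\mu(\xi),\qquad
v(z)=\int_\TT\log\frac1{\max\{r,|\xi-z|\}}\,d\mu(\xi).
\]
Let $\omega(s)=\mu\{\xi:\dist(\xi,J)<s\}$. As $z$ moves in $J$, the integrand of $v$
varies by at most $1$, and by at most $\sqrt r$ if $\dist(\xi,J)\ge\sqrt r$. So the
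oscillation of $v$ on $J$ is at most $\omega(\sqrt r)+L\sqrt r$. By Fubini's theorem,
\[
0\le\inf_Ju\le\frac1r\int_Ju(z)\,|dz|\le C\omega(r).
\]
Since $\mu$ has no atoms, both bounds tend to $0$ uniformly in $J$. Hence the
expression in \eqref{eq:VLO} equals $\frac1{\pi\mu(J)}\int_Ju\,d\mu+o(1)$, as
required.
\end{proof}

\section{Schatten classes}\label{sec:4}

In Sections~\ref{sec:41} and~\ref{sec:42} we assume \eqref{eq:N}, since otherwise no
$C_{\phi_t}$ is compact. Throughout, $0<p<\infty$ and $t>0$.

\subsection{The Dirichlet space}\label{sec:41}

Lemma~\ref{lem:tiles} already decides membership in $S_p(\D)$ at every time. The
critical time is determined by the simpler sum
\[
D_p(t)=\sum_{I\ \rm dyadic}\frac{a_t(I)^{p/2}}{|I|}.
\]

\begin{thm}\label{thm:dirSp}
If $D_p(t)<\infty$, then $C_{\phi_t}\in S_p(\D)$. If $C_{\phi_t}\in S_p(\D)$, then
$D_p(s)<\infty$ for every $s>t$.
\end{thm}

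\begin{proof}
Suppose that $D_p(t)<\infty$. Then $a_t(I)\to0$, so by \eqref{eq:step} all but
finitely many of the $R_I$ contain at most $t/|I|$ tiles. By \eqref{eq:ab},
$\sum b_t(Q)^{p/2}\le C+CD_p(t)$, and Lemma~\ref{lem:tiles} applies.

Conversely, let $\epsilon=s-t$, let $|I|\le\epsilon/2$, and put
$E=\{y\in I:\rho(y)>x_I+s\}$. Fix $x\in[x_I,x_I+\epsilon/2]$ and consider the tiles
$Q$ that meet $\{x\}\times I$. Their intervals $I_Q$ are disjoint, are properly
contained in $I$, and cover $E$. Their widths are less than $\epsilon/2$, so
$b_t(Q)\ge|E\cap I_Q|/|I_Q|$. It follows that $a_s(I)\le\sup b_t(Q)$, and so
$a_s(I)^{p/2}\le\sum b_t(Q)^{p/2}$, where $Q$ runs over these tiles. Integration in
$x$ gives
\[
\frac\epsilon2\,a_s(I)^{p/2}\le\sum_{Q:\,I_Q\subsetneq I}2|I_Q|\,b_t(Q)^{p/2}.
\]
Divide by $|I|$ and sum over $I$. Since $\sum_{I\supsetneq I_Q}|I_Q|/|I|\le1$, we
obtain $D_p(s)\le C+\frac4\epsilon\sum_Qb_t(Q)^{p/2}<\infty$.
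\end{proof}

\begin{cor}\label{cor:dirtrace}
Let $\delta_t(y)=\inf\{|y-y'|:\rho(y')\le\rho(y)-t\}\in[0,\infty]$. The semigroup is
immediately (resp.\ eventually) trace-class on $\D$ if and only if
\[
\int_0^L\frac{dy}{\delta_t(y)^2}<\infty
\]
for every (resp.\ some) $t>0$.
\end{cor}

\begin{proof}
We have $D_2(t)=\int_0^L\Sigma_t(y)\,dy$, where $\Sigma_t(y)$ is the sum of
$|I|^{-2}$ over the dyadic $I\ni y$ with $\rho(y)>x_I+t$. Every $I\ni y$ with
$|I|>\delta_t(y)$ occurs in this sum. If $s<t$ and $I$ occurs with $|I|<t-s$, then
$\delta_s(y)\le2|I|$. Hence $\delta_t^{-2}\le C(1+\Sigma_t)$ and
$\Sigma_t\le C(1+\delta_s^{-2})$. Now apply Theorem~\ref{thm:dirSp} with $p=2$.
\end{proof}

\subsection{The Hardy space}\label{sec:42}

Luecking and Zhu \cite{LZ} proved that $C_\phi\in S_p(H^2)$ if and only if
$N_\phi(z)/\log(1/|z|)$ belongs to $L^{p/2}(\lambda)$, where $N_\phi$ is the
Nevanlinna counting function. For $\phi=\phi_t$ and $z=\Pi(w)$, this quotient equals
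$g(w+t)/g(w)\le1$. So Lemma~\ref{lem:measure} gives the following.

\begin{prop}\label{prop:LZ}
We have $C_{\phi_t}\in S_p(H^2)$ if and only if
\[
B_p(t):=\int_{\Omega_0}\left(\frac{g(w+t)}{g(w)}\right)^{p/2}
\frac{dm(w)}{\Delta(w)^2}<\infty .
\]
\end{prop}

Our aim is to eliminate $g$. For $x<\rho(y)$, let $Y(x,y)$ be the component of the
open set $\{\rho>x\}$ that contains $y$. This is a vertical cross-section of
$\Omega$. Let $\ell(x,y)$ be its length and $d(x,y)$ the distance from $y$ to its
complement. Both lie in $(0,\infty]$ and are non-increasing in $x$. Put
\[
K_p(t)=\iint_{0\le y<L,\ x+t<\rho(y)}
\exp\left(-\frac{\pi p}2\int_x^{x+t}\frac{du}{\ell(u,y)}\right)
\frac{dx\,dy}{d(x,y)^2},
\]
a non-increasing function of $t$.

\begin{thm}\label{thm:hardySp}
Let $s>t$. If $K_p(t)<\infty$, then $C_{\phi_s}\in S_p(H^2)$. If
$C_{\phi_t}\in S_p(H^2)$, then $K_p(s)<\infty$. Thus
\[
\inf\{t:C_{\phi_t}\in S_p(H^2)\}=\inf\{t:K_p(t)<\infty\}.
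\]
\end{thm}

The inner integral is that of the Ahlfors distortion theorem (see \cite{GM}). We
need bounds in both directions, valid up to a boundary with no smoothness. The next
two lemmas derive them from the monotonicity of $g$.

\begin{lem}\label{lem:upper}
There is an absolute constant $C$ such that
\[
g(x+s,y)\le Ce^{-\pi s/\ell(x,y)}g(x,y)\qquad(x<\rho(y),\ s\ge0).
\]
\end{lem}

\begin{proof}
Write $\ell=\ell(x,y)$. By monotonicity we may suppose that $2\ell\le s$ and
$x+s<\rho(y)$. Let $x'=x+\ell$, $Y'=Y(x',y)$ and $\ell'=|Y'|\le\ell$. Let $u$ be the
bounded harmonic function in the half-strip $(0,\infty)\times Y'$ with boundary
values $g(x',\cdot)$ on the end and $0$ on the sides. In this half-strip,
$g(x'+\cdot,\cdot)$ is bounded and subharmonic with the same boundary values, while
$g(x'-\cdot,\cdot)$ is positive and harmonic. Hence
\[
g(x'+v,y)\le u(v,y)\le g(x'-v,y)\qquad(v>0).
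\]
For $v\ge\ell'$, the Poisson kernel of the half-strip at $(v,y)$ and $(0,y')$ is
comparable, with absolute constants, to
\[
\frac1{\ell'}\,e^{-\pi v/\ell'}\sin\frac{\pi(y-a)}{\ell'}\sin\frac{\pi(y'-a)}{\ell'},
\qquad a=\inf Y'.
\]
Thus $u(v,y)\le Ce^{-\pi v/\ell'}u(\ell',y)$. Take $v=s-\ell$, and note that
$u(\ell',y)\le g(x'-\ell',y)\le g(x,y)$ and
$e^{-\pi v/\ell'}\le e^\pi e^{-\pi s/\ell}$.
\end{proof}

\begin{lem}\label{lem:lower}
Let $t=N\eta$, where $N$ is a positive integer and $0<\eta\le1$, and suppose that
$x+t+\eta<\rho(y)$. Put
\[
Y_0=Y(x-\eta,y),\qquad Y_1=Y(x+t+\eta,y),\qquad r=\tfrac12\min\{|Y_1|,\eta\},
\]
and let $d_j$ denote the distance to $\RR\setminus Y_j$. Then
$g(x+t,y)\ge c\,f(y)\,W g(x,y)$, where $c$ depends only on $N$ and $\eta$, and
\[
f(y)=\frac{\min\{d_1(y),r\}}{\min\{d_0(y),r\}},\qquad
W=\exp\Big(-\frac{\pi\eta}{|Y_1|}-\sum_{j=0}^{N+1}\frac{\pi\eta}{\ell(x+j\eta,y)}\Big).
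\]
\end{lem}

\begin{proof}
Let $y^*$ be the point of $\{d_1\ge r\}$ nearest to $y$, so that
$|y-y^*|=r-\min\{d_1(y),r\}$. The disc with centre $(x+t,y^*)$ and radius $r$ lies in
$\Omega$. Harnack's inequality gives
\begin{equation}\label{eq:l1}
g(x+t,y)\ge\frac{\min\{d_1(y),r\}}{2r}\,g(x+t,y^*).
\end{equation}

We claim next that
\begin{equation}\label{eq:l2}
g(x,y)\le C\,\frac{\min\{d_0(y),r\}}r\,g(x-2\eta,y^*).
\end{equation}
Since $(-\infty,x-\eta]\times Y_0\subset\Omega$, Harnack's inequality gives
\begin{equation}\label{eq:har}
g(x-2\eta,y')\le Cg(x-2\eta,y^*)\quad\hbox{if }d_0(y')\ge r/4,\ |y'-y^*|\le2r.
\end{equation}
If $d_0(y)\ge r/4$, then \eqref{eq:l2} follows from this and monotonicity. Otherwise
let $a$ be the endpoint of $Y_0$ nearest to $y$, say $a<y$. Consider the half-disc
$B=\{|w-(x+ia)|<r,\ \im w>a\}$. The function $g$ vanishes on its diameter, and
$B-2\eta\subset\Omega$. Let $u$ be harmonic in $B$ with boundary values $g$. The
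maximum principle and monotonicity give $g\le u\le g(\cdot-2\eta)$ in $B$. The
Poisson formula for the half-disc gives $u(x,y)\le C(d_0(y)/r)\,u(x,a+r/2)$. Now
\eqref{eq:har} with $y'=a+r/2$ proves \eqref{eq:l2}.

It remains to pass from $(x-2\eta,y^*)$ to $(x+t,y^*)$. Let $v=x+j\eta$, where
$0\le j\le N+1$, and let $\nu=\min\{\ell(v,y),\eta\}\ge2r$. Choose an interval
$Y'\subset Y(v,y)$ of length $\nu$ that contains $(y^*-r,y^*+r)$. Then $g$ is
positive and harmonic in the half-strip $(-\infty,v)\times Y'$. On its midline, at
distance $s$ from the end, the hyperbolic metric of curvature $-1$ has density
$\frac\pi\nu\coth\frac{\pi s}\nu$. Join $(v-2\eta,y^*)$ to $(v-\eta,y^*)$ by moving
vertically to the midline, along it, and back. As $\eta\ge\nu$, this path has
hyperbolic length at most $\pi\eta/\nu+C_0\log(\nu/r)$, with $C_0$ absolute. Use
Harnack's inequality, together with $\nu\le1$ and $\eta/\nu\le1+\eta/\ell(v,y)$, to
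get
\[
g(v-\eta,y^*)\ge e^{-\pi}r^{C_0}e^{-\pi\eta/\ell(v,y)}\,g(v-2\eta,y^*).
\]
Multiply these $N+2$ inequalities. Since $r^{C_0(N+2)}\ge c\,e^{-\pi\eta/|Y_1|}$, we
obtain $g(x+t,y^*)\ge cWg(x-2\eta,y^*)$. With \eqref{eq:l1} and \eqref{eq:l2}, this
proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hardySp}]
Suppose that $K_p(t)<\infty$. Choose $N$ so that $\eta=s/N$ satisfies $2\eta\le s-t$,
and let $x+s<\rho(y)$. Apply Lemma~\ref{lem:upper} $N$ times. As $1/\ell$ is
non-decreasing in its first variable,
\[
\frac{g(x+s,y)}{g(x,y)}
\le C^N\exp\Big(-\sum_{j=0}^{N-1}\frac{\pi\eta}{\ell(x+j\eta,y)}\Big)
\le C^N\exp\Big(-\pi\int_{x+\eta}^{x+\eta+t}\frac{du}{\ell(u,y)}\Big).
\]
Also $\Delta(x,y)\ge\min\{\eta,d(x+\eta,y)\}$. If $x+\eta\ge x^*$ and $0\le y<L$,
then $d(x+\eta,y)\le L$, so $\Delta(x,y)\ge c\,d(x+\eta,y)$. The region $x+\eta<x^*$
makes a finite contribution to $B_p(s)$, by Lemma~\ref{lem:measure}. Hence
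$B_p(s)\le C+CK_p(t)$, and Proposition~\ref{prop:LZ} gives the first assertion.

Now suppose that $B_p(t)<\infty$. Choose $N$ so that $\eta=t/N$ satisfies $\eta\le1$
and $t+4\eta\le s$. Fix $x$ and a component $Y_1$ of $\{\rho>x+t+\eta\}$. In
Lemma~\ref{lem:lower}, the quantities $Y_0$, $r$ and $W$ are the same for all
$y\in Y_1$. We claim that the factor $f$ disappears on integration, in the sense
that
\begin{equation}\label{eq:lat}
\int_{Y_1\cap[0,L)}\frac{dy}{d_0(y)^2}
\le C\int_{Y_1\cap[-1,L+1]}f(y)^{p/2}\frac{dy}{d_0(y)^2},
\end{equation}
with $C$ depending only on $p$.

We may suppose that $Y_0\ne\RR$. Where $d_1\ge r$ we have $f=1$. Let $a$ be a finite
endpoint of $Y_1$, say the left one, and let $\delta=d_0(a)$. For $0<v\le r$ we have
$d_1(a+v)=v$ and
\[
\tfrac13(v+\delta)\le\max\{v,\delta-v\}\le d_0(a+v)\le v+\delta .
\]
Put $v_0=\min\{\delta,r/2\}$. Then $f(a+v)\ge\frac12$ for $v_0\le v\le r$. Moreover
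$d_0(a+v)\asymp\delta$ for $0<v\le2v_0$. So the integral of $d_0^{-2}$ over
$(a,a+v_0)$ is at most a constant times its integral over $(a+v_0,a+2v_0)$. This
proves \eqref{eq:lat}.

If $y\in Y_1$ and $x+t+3\eta<\rho(y)$, the monotonicity of $\ell$ gives
\[
\exp\Big(-\pi\int_{x-\eta}^{x+t+3\eta}\frac{du}{\ell(u,y)}\Big)\le W .
\]
So the integrand of $K_p(t+4\eta)$ at $(x-\eta,y)$ is at most $W^{p/2}d_0(y)^{-2}$.
On the other hand $\Delta(x,y)\le d_0(y)$. By Lemma~\ref{lem:lower}, the integrand of
$B_p(t)$ at $(x,y)$ is therefore at least $c(fW)^{p/2}d_0(y)^{-2}$ for all
$y\in Y_1$. Multiply \eqref{eq:lat} by $W^{p/2}$, sum over $Y_1$, and integrate in
$x$. The integrand of $B_p(t)$ is invariant under $w\mapsto w-2\pi\beta+iL$, and
$[-1,L+1]$ is covered by finitely many periods. Thus
$K_p(s)\le K_p(t+4\eta)\le CB_p(t)<\infty$.
\end{proof}

\begin{cor}\label{cor:hardytrace}
The semigroup is immediately (resp.\ eventually) trace-class on $H^2$ if and only if
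\[
M(t):=\iint_{0\le y<L,\ x+t<\rho(y)}\frac{e^{-t/\ell(x+t,y)}}{d(x,y)^2}\,dx\,dy<\infty
\]
for every (resp.\ some) $t>0$.
\end{cor}

\begin{proof}
The monotonicity of $\ell$ gives $K_{2/\pi}(2t)\le M(t)\le K_{2/\pi}(t)$.
\end{proof}

\subsection{Analytic semigroups}

We now recover \cite[Thm.~3.13]{ACP}, on both spaces and in a stronger form. The
reason for it is close to the classical fact that strongly starlike functions are
bounded \cite{BK}.

\begin{cor}
For a non-trivial analytic semigroup of composition operators on $H^2$ or $\D$, the
following are equivalent:
\begin{enumerate}
\item it is eventually compact;
\item it is immediately trace-class;
\item \eqref{eq:N} holds;
\item $G$ has a zero in $\DD$.
\end{enumerate}
\end{cor}

\begin{proof}
The implications 2.$\Rightarrow$1.$\Rightarrow$3.$\Rightarrow$4.\ follow from
Lemma~\ref{lem:N}. Assume 4., with $\tau=0$. By \cite[Thm.~2.8]{ACP}, the functions
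$e^{\pm i\alpha}G$ generate semiflows for some $\alpha\in(0,\pi/2)$. Hence
$|\arg q|\le\gamma\pi/2$ with $\gamma<1$, and subordination gives
$|q(z)|\le C(1-|z|)^{-\gamma}$. So $\mu$ has no atoms and $H$ is continuous on
$\overline\HH$. There is no gap, since $q$ would vanish on it. Thus
$\rho=U\circ V^{-1}$ is finite and continuous. By Lemma~\ref{lem:model}(i) and
periodicity, $g$ is bounded away from $0$ on $\Omega-t$. This means that
$\|\phi_t\|_\infty<1$ for all $t>0$, and 2.\ follows from Lemma~\ref{lem:tiles} and
Proposition~\ref{prop:LZ}.
\end{proof}

\begin{rem}\label{rem:limit}
In \cite{ACP} the limit in \eqref{eq:N} is written as an unrestricted one, but it
has to be taken non-tangentially. Indeed, take distinct points $\xi_n\to1$ in $\TT$
and $q(z)=\sum_n2^{-n}\big((\xi_n+z)/(\xi_n-z)\big)^{1/2}$. Since
$|\arg q|\le\pi/4$, the semigroup is analytic and immediately compact. However,
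$G(r\xi_n)\to0$ as $r\to1$ for each $n$, so $\liminf_{z\to1}|G(z)/(z-1)|=0$.
\end{rem}

\subsection{Examples}

Let $\rho:\RR\to(-\infty,+\infty]$ be lower semicontinuous, $2\pi$-periodic, and
finite off a discrete set. Let $h$ be the Riemann map onto the starlike domain
$\{0\}\cup\{e^{x+iy}:x<\rho(y)\}$, with $h(0)=0$ and $h'(0)>0$. The semiflow
$\phi_t=h^{-1}(e^{-t}h)$ has $L=2\pi$ and $\beta=0$, and its profile is $\rho$ up to
an additive constant. Condition \eqref{eq:N} holds, because a boundary fixed point
with finite angular derivative would give a sector in $h(\DD)$ (see
\cite[Sec.~1]{BG}).

A contact arc corresponds to a horizontal segment of $\partial\Omega$ with a
half-disc of $\Omega$ on one side. So, if $\rho$ equals both its one-sided lower
limits at every point, the semigroup is immediately compact on $H^2$. This applies
to the first three examples. In each example we define $\rho$ on $[-\pi,\pi]$.

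\begin{ex}
Let $\rho(y)=\exp(\pi/(8|y|))$. For large $x$ the cross-section is $(-w(x),w(x))$,
where $w(x)=\pi/(8\log x)$. Hence
\[
\int_x^{x+t}\frac{du}{\ell(u,y)}=\frac{4t}\pi\log x+o(1),\qquad
\int_{|y|<w(x+t)}\frac{dy}{d(x,y)^2}\asymp x\log^2x .
\]
So $K_p(t)$ is finite if and only if $\int^\infty x^{1-2pt}\log^2x\,dx$ is finite.
Thus $C_{\phi_t}\in S_p(H^2)$ for $pt>1$, and $C_{\phi_t}\notin S_p(H^2)$ for
$pt<1$. This semigroup is immediately compact and eventually Hilbert--Schmidt, but
not immediately Hilbert--Schmidt. A \emph{discrete} semigroup with these properties
is given in \cite[Ex.~3.18]{ACP}. No $C_{\phi_t}$ is compact on $\D$, since
\eqref{eq:JN} would make $\rho$ integrable.

The same calculation for $\rho(y)=\exp(1/y^2)$ gives $K_p(t)=\infty$ for all $p$ and
$t$. That semigroup is immediately compact on $H^2$ and never enters any Schatten
class.
\end{ex}

\begin{ex}
For $n\ge1$ let $I_n=(2^{-n},2^{1-n})$ and $\epsilon_n=\exp(-4^n)$. Put
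$\rho(y)=\min\{1,\dist(y,\partial I_n)/\epsilon_n\}$ on $I_n$, and $\rho=0$
elsewhere. The semigroup is immediately compact on $H^2$, and $\|\phi_t\|_\infty<1$
for $t>1$. For $t<1$, the region $0<x<1-t$, $y\in I_n$ contributes at least
$c\,\epsilon_n^{-1}\exp(-C2^n)$ to $K_p(t)$, so $K_p(t)=\infty$. Hence $C_{\phi_t}$
lies in no Schatten class on $H^2$ for $t<1$. By \cite[Thm.~3.10]{ACP}, this cannot
happen when $\partial h(\DD)$ is locally connected. So that hypothesis cannot be
dropped, even when $h$ is bounded.
\end{ex}

\begin{ex}
Let $\rho(y)=\log\log(10/|y|)$. For short dyadic intervals we have
$a_t(I)\asymp|I|^{e^t-1}$ if $I$ has $0$ or $2\pi$ as an endpoint, and $a_t(I)=0$
otherwise. So the semigroup is immediately compact on $\D$, and it enters $S_p(\D)$
at time $\log(1+2/p)$. On $H^2$ it is immediately trace-class by
Corollary~\ref{cor:hardytrace}, since $\ell(x,y)=20\exp(-e^x)$ for large $x$. Note
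that $h$ is unbounded and $\|\phi_t\|_\infty=1$ for every $t$.
\end{ex}

\begin{ex}\label{ex:crit}
Let $\rho=1$ on $(0,\pi)$ and $\rho(y)=-\dist(y,\{-\pi,0\})$ on $[-\pi,0]$. Up to
periods, the closure of $\Omega-1$ meets $\partial\Omega$ only at $0$ and $i\pi$,
and these two points are symmetric. Near $0$, the set $\Omega-1$ is the quadrant
$\{x<0<y\}$. The angle of $\Omega$ is $5\pi/4$ at $0$ and $\pi/2$ at $1$. So in this
quadrant $g(w)\asymp|w|^{4/5}$, $g(w+1)=O(|w|^2)$ and $\Delta(w)\asymp|w|$. By
Proposition~\ref{prop:LZ}, $C_{\phi_1}\in S_p(H^2)$ for every $p$. However,
$\ell\ge\pi$ and $d(x,y)=|x|+y$ in the quadrant, so $K_p(1)=\infty$. Thus one cannot
take $s=t$ in the second assertion of Theorem~\ref{thm:hardySp}.
\end{ex}

\end{document}
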